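# Improved boundary regularity for capillarity problems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge3$, and let $\mathcal E(\lambda)$ be the class of regular autonomous elliptic integrands of [DM1, Definition 1.1]. For $E\subset\Omega\subset\mathbb R^n$ set
$$\mathcal F(E)=\int_{\partial^*E\cap\Omega}\Phi(x,\nu_E)\,d\mathcal H^{n-1}+\int_{\partial^*E\cap\partial\Omega}\sigma\,d\mathcal H^{n-1},\qquad M=\overline{\partial^*E\cap\Omega}.$$
We assume the following, for some $\alpha\in(0,1]$.

* $\Omega$ is a bounded open set of class $C^{1,\alpha}$.
* $\Phi(x,\cdot)\in\mathcal E(\lambda)$, and $|\Phi(x,\nu)-\Phi(y,\nu)|\le\ell|x-y|^\alpha$ for $|\nu|=1$.
* $\sigma\in C^{0,\alpha}(\partial\Omega)$ and $-\Phi(x,-\nu_\Omega)<\sigma<\Phi(x,\nu_\Omega)$.
* $E$ has finite perimeter, and $\mathcal F(E)\le\mathcal F(F)+\Lambda r^{n-1+\alpha}$ whenever $F\subset\Omega$, $E\Delta F\Subset B_r(x)$ and $r<r_0$.

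The volume-constrained minimizers of [DM1] satisfy these assumptions with $\alpha=1$. All arguments below are local, so they also cover the almost-minimizers of [DM1, Theorem 1.10].

A point of $M\cap\partial\Omega$ is *regular* if, near it, $M$ is a $C^{1,\alpha/2}$ hypersurface with boundary $M\cap\partial\Omega$ and Young's law $\nabla\Phi(x,\nu_E)\cdot\nu_\Omega=\sigma$ holds. Let $\Sigma\subset M\cap\partial\Omega$ be the closed set of the remaining points.

### Previous results

De Philippis and Maggi proved, for $\alpha=1$, that $\mathcal H^{n-2}(\Sigma)=0$ [DM1], and later that $\mathcal H^{n-3}(\Sigma)=0$ [DM2]. They note in [DM2] that an argument of Almgren lowers the latter exponent slightly.

In the isotropic case $\Phi=|\nu|$, write $\theta$ for the contact angle, so that $|\sigma|=|\cos\theta|$. Following Taylor [T], Chodosh, Edelen and Li [CEL] proved $\dim\Sigma\le n-5$. Wang and Zhang [WZ], using work of Pacati, Tortone and Velichkov [PTV], proved $\dim\Sigma\le n-6$ for every angle. They also obtained the best explicit ranges I know for the two remaining improvements.

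| Conclusion | [WZ] | This paper |
|---|---|---|
| $\dim\Sigma\le n-7$, regularity in $\mathbb R^6$ | $\lvert\theta-90^\circ\rvert<16.664^\circ$ | $\lvert\theta-90^\circ\rvert\le30^\circ$ |
| $\dim\Sigma\le n-8$, regularity in $\mathbb R^7$ | $\lvert\theta-90^\circ\rvert<4.580^\circ$ | $\lvert\theta-90^\circ\rvert\le12.1^\circ$ |

For angles in non-explicit neighbourhoods of $0$ and $\pi$, [CEL] reduces the question to the one-phase Bernoulli problem, whose minimizing cones are now known to be flat through dimension six (see [B]). The exponent $n-8$ cannot be lowered, as the halved Simons cone shows. See [FTW] for examples at other angles.

### New results

Write $\dim_M$ for upper Minkowski dimension.

**Theorem 1.** Under the assumptions above, $\Sigma=\emptyset$ if $n=3$, and $\dim_M\Sigma<n-3$ if $n\ge4$. Moreover $\mathcal H^{n-2}(M\cap\partial\Omega)<\infty$, and the wetted region has finite perimeter in $\partial\Omega$.

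**Theorem 2.** Suppose that $\Phi=|\nu|$. Then
$$\dim_M\big(\Sigma\cap\{|\sigma|\le\tfrac12\}\big)\le n-7,\qquad \dim_M\big(\Sigma\cap\{|\sigma|\le0.21\}\big)\le n-8,$$
where a negative bound means that the set is empty. The emptiness statements remain true if $\sup_{x,\,|\nu|=1}|\Phi(x,\nu)-1|\le\delta(n,\lambda)$.

The main step is a classification of cones.

**Theorem 3.** Consider a stable minimal capillary cone in the half-space $\mathbb R^n_+$, smoothly embedded away from the origin, with contact angle $\theta$. It is a half-hyperplane if $4\le n\le6$ and $|\cos\theta|\le\frac12$, or if $n=7$ and $|\cos\theta|\le0.21$.

Theorem 1 extends [DM1, DM2] to Hölder data and to Minkowski dimension, by combining known techniques. The principal novelty is Theorem 3. As in [CEL, PTV, WZ], we combine stability with Simons' identity. We add a vector field, cubic in the normalized second fundamental form, that cancels the boundary term *exactly*. Its divergence is then absorbed one principal direction at a time.

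I do not settle all angles in $\mathbb R^6$ or $\mathbb R^7$.

## 2. Proof of Theorem 3

### 2.1 Identities on the link

Let $S\subset\mathbb S^{n-1}$ be the link of the cone and $d=n-2$ its dimension. Let $\nu$ be its unit normal, $A=d\nu$, $\eta$ the outer conormal of $\partial S$, and $e$ the inner unit normal of the half-space. Put
$$z=x\cdot e,\qquad v=\nu\cdot e,\qquad \xi=\nabla z .$$
Then
$$z^2+v^2+|\xi|^2=1,\qquad \nabla v=A\xi,\qquad \nabla\xi=-zI-vA. \tag{1}$$
Orient $\nu$ so that $v=c:=|\cos\theta|$ on $\partial S$. There $z=0$ and $\xi=-\sin\theta\,\eta$. Set
$$k=c/\sin\theta,\qquad \kappa=c/\sin^2\theta,\qquad \mu=(d-1)^2/4,\qquad R=|A|.$$

Stability of the cone gives [CEL, Proposition 3.1]
$$\int_S|\nabla f|^2+(\mu-R^2)f^2\ \ge\ k\int_{\partial S}A_{\eta\eta}f^2 \tag{2}$$
for Lipschitz $f$. The tensor $\nabla A$ is totally symmetric and trace-free, and Simons' identity reads
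$$\tfrac12\Delta R^2=|\nabla A|^2+dR^2-R^4. \tag{3}$$

We also need a known boundary identity (see [PTV]). Since $v$ is constant on $\partial S$, the conormal $\eta$ is principal. For a principal direction $e_i$ tangent to $\partial S$, (1) gives $\nabla_{e_i}\eta=kA_{ii}e_i$. Codazzi's equation then gives $\nabla_\eta A_{ii}=kA_{ii}(A_{\eta\eta}-A_{ii})$, and taking the trace gives $\nabla_\eta A_{\eta\eta}=kR^2$. Hence
$$\tfrac12\partial_\eta R^2=k\,(2A_{\eta\eta}R^2-\operatorname{tr}A^3). \tag{4}$$

### 2.2 The vector field

We treat $d=4,5$ first. Fix $p=6/5$ and the following constants. The last column follows from the hypothesis on $\theta$.

| $d$ | $b$ | $\gamma$ | $K$ | $N$ | bound on $\kappa$ |
|---|---|---|---|---|---|
| 4 | 0.68 | 0.5 | 0.54 | 0.54 | $2/3$ |
| 5 | 0.84 | 0.7 | 0.70 | 0.82 | $0.22$ |

On $\{R>0\}$ define
$$a=A/R,\quad t=\operatorname{tr}a^3,\quad X=\nabla\log R,\quad g=1-\gamma z,\quad P=(2b-1)a-btI,$$
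and
$$Z=bR^pX+\kappa gR^{p+1}P\xi .$$
By (4), on $\partial S$,
$$Z\cdot\eta=kR^p\big[b(2A_{\eta\eta}-Rt)-(2b-1)A_{\eta\eta}+bRt\big]=kA_{\eta\eta}R^p. \tag{5}$$

Using (1), (3) and $\operatorname{div}A=0$, we obtain
$$\operatorname{div}Z-|\nabla R^{p/2}|^2+(R^2-\mu)R^p=R^p\,\mathcal I, \tag{6}$$
where
$$\mathcal I=db-\mu+\kappa R\big[db\,tzg-\gamma P(\xi,\xi)\big]+R^2\big[1-b-\kappa(2b-1)gv\big]+\mathcal G .$$
Here, with $\beta=(2-p)b+p^2/4$,
$$\mathcal G=b\frac{|\nabla A|^2}{R^2}-\beta|X|^2+\kappa gR\ \xi\cdot\big[p(2b-1)aX-(p+1)btX-b\nabla t\big].$$

We shall show that $\mathcal I>0$. We use Okumura's inequality: if $l$ real numbers have sum $0$ and sum of squares $1$, their sum of cubes is at most $(l-2)/\sqrt{l(l-1)}$ in modulus. In particular $t$ and the eigenvalues $a_j$ of $a$ satisfy
$$|t|\le\tau:=\frac{d-2}{\sqrt{d(d-1)}},\qquad a_j^2\le\vartheta:=\frac{d-1}{d}.$$

**Lemma 4.** $\mathcal G\ge-K\kappa^2g^2R^2|\xi|^2$.

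*Proof.* Diagonalize $A$ at the point. Fix $j$ and put $u_i=\nabla_jA_{ii}/R$, so that $\sum_i u_i=0$. Let $m_i=a_i^2-\frac1d-ta_i$, and regard $a$ as the vector $(a_i)$. Then
$$\textstyle\sum_i m_i=0,\qquad m\cdot a=0,\qquad X_j=a\cdot u,\qquad \nabla_jt=3m\cdot u .$$
Discard the components of $\nabla A$ with three distinct indices. This bounds $\mathcal G$ below by the sum over $j$ of
$$Q(u)+\kappa gR\,\xi_j\;w\cdot u,$$
where
$$Q(u)=3b|u|^2-\beta(a\cdot u)^2-2bu_j^2,\qquad w=La-3bm,$$
$$L=b_1a_j-b_2t,\qquad b_1=p(2b-1),\qquad b_2=(p+1)b .$$
It therefore suffices to show that $Q$ is positive definite on $\{\sum u_i=0\}$ and that $w\cdot Q^{-1}w\le4K$.

Put $h=3b-\beta$, $q=a_j^2$ and $r=ta_j$. Write $Q=Q_0-2b\,\zeta\otimes\zeta$ with $\zeta_i=\delta_{ij}-\frac1d$. The form $Q_0$ has eigenvalue $h$ on $a$ and $3b$ on $a^\perp$. Since $|\zeta|^2=\vartheta$ and $\zeta\cdot a=a_j$,
$$D(q):=1-2b\,\zeta\cdot Q_0^{-1}\zeta=1-\tfrac23\vartheta-\Big(\frac{2b}h-\frac23\Big)q .$$
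We have $h=1.136$ for $d=4$ and $h=1.488$ for $d=5$. In both cases $D>0.09$ on $[0,\vartheta]$, so $Q$ is positive definite.

Since $Q_0^{-1}w=La/h-m$, the rank-one inversion formula gives
$$w\cdot Q^{-1}w=\frac{L^2}h+3b|m|^2+\frac{2b\,Y(q,r)^2}{D(q)},$$
where
$$Y(q,r)=\frac1d-\Big(1-\frac{b_1}h\Big)q-\Big(\frac{b_2}h-1\Big)r .$$

The elementary symmetric functions of the $a_i$ satisfy $\sigma_1=0$, $\sigma_2=-\frac12$ and $\sigma_3=t/3$, and we have $\sum a_i^4=\frac12-4\sigma_4$. Newton's inequality $\sigma_3^2\ge\frac{4(d-2)}{3(d-3)}\sigma_2\sigma_4$ thus gives
$$|m|^2=\sum a_i^4-\frac1d-t^2\le\begin{cases}\frac14-\frac23t^2,&d=4,\\[2pt] \frac3{10}-\frac59t^2,&d=5.\end{cases}$$
Insert this bound and $L^2=b_1^2q-2b_1b_2r+b_2^2t^2$. The resulting coefficient of $t^2$ is positive, so we may replace $t^2$ by $\tau^2$:
$$w\cdot Q^{-1}w\le\Theta(q,r):=\frac{b_2^2\tau^2+b_1^2q-2b_1b_2r}{h}+3b\,m_*+\frac{2b\,Y(q,r)^2}{D(q)} .$$
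Here $m_*=1/36$ for $d=4$ and $m_*=1/20$ for $d=5$.

The function $\Theta$ is convex, because $Y$ and $D$ are affine and $D>0$. With $r_*=\tau\sqrt\vartheta=(d-2)/d$ we have $|r|\le\tau\sqrt q\le\frac{r_*}2(1+q/\vartheta)$. So $(q,r)$ lies in a trapezoid. The values of $\Theta$ at its vertices, rounded up, are:

| $d$ | $(0,r_*/2)$ | $(0,-r_*/2)$ | $(\vartheta,r_*)$ | $(\vartheta,-r_*)$ | $4K$ |
|---|---|---|---|---|---|
| 4 | 0.51 | 1.30 | 2.13 | 1.45 | 2.16 |
| 5 | 0.61 | 2.04 | 1.94 | 2.74 | 2.80 |

This proves the lemma. ∎

**Lemma 5.** $P\le NI$.

*Proof.* Let $x=a_j$, and write the other eigenvalues as $s_i-x/(d-1)$. Then $\sum s_i=0$ and $\sum s_i^2=1-x^2/\vartheta\le1$. Expanding $t$ and applying Okumura's inequality to the $s_i$ gives
$$t\ge\tfrac{20}9x^3-x-\tfrac1{\sqrt6}\big(1-\tfrac43x^2\big)\quad(d=4),$$
$$t\ge\tfrac{15}8x^3-\tfrac34x-\tfrac1{\sqrt3}\big(1-\tfrac54x^2\big)\quad(d=5).$$
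Thus the eigenvalue $(2b-1)x-bt$ of $P$ is bounded by a cubic in $x$. Its maximum on $x^2\le\vartheta$ is $0.537\ldots$, at $x=0.404\ldots$, for $d=4$. It is $0.811\ldots$, at $x=0.413\ldots$, for $d=5$. ∎

**Lemma 6.** $\mathcal I>0$.

*Proof.* Put $y=|\xi|^2=1-z^2-v^2$. By Lemmas 4 and 5,
$$\mathcal I\ge db-\mu-\kappa R\,(\gamma Ny+db\tau zg)+R^2\big(1-b-\kappa(2b-1)g|v|-K\kappa^2g^2y\big).$$
We replace $\kappa$ by its upper bound and show that this quadratic in $R$ has negative discriminant. Recall that $0\le z\le1$.

*Case $d=4$.* Here $db-\mu=0.47$ and $|v|\le v^2+\frac14=\frac54-z^2-y$. It suffices to prove positivity of
$$1.88\big[0.32-0.24\,g\,(\tfrac54-z^2-y)-0.24\,g^2y\big]-(0.18\,y+1.05\,zg)^2 .$$
This expression is concave in $y$. At $y=0$ and $y=1-z^2$ it equals, respectively,
$$0.0376+0.282z-0.6513z^2+0.8769z^3-0.275625z^4,$$
$$0.0052+0.1296z-0.5103z^2+1.0293z^3-0.384225z^4 .$$
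Since $z^4\le z^3$, these are at least
$$0.0376+z(0.282-0.6513z+0.6z^2),\qquad 0.0052+z(0.1296-0.5103z+0.645z^2).$$
Both quadratics in parentheses have negative discriminant.

*Case $d=5$.* Here $db-\mu=0.2$ and
$$|v|\le\frac12\Big(\frac{v^2}{1-z}+1-z\Big)=1-\frac{y}{2(1-z)}.$$
(If $z=1$, then $y=0$ and we use $|v|\le1$.) It suffices to prove positivity of
$$0.8\Big[0.16-0.15\,g\Big(1-\frac y{2(1-z)}\Big)-0.034\,g^2y\Big]-(0.13\,y+0.62\,zg)^2,$$
which is again concave in $y$. At $y=0$ it equals $0.008+z(0.084-0.3844\,zg^2)$. This is positive because $zg^2<0.212$. At $y=1-z^2$ it equals
$$0.0239-0.02112z-0.265888z^2+0.66128z^3-0.304768z^4 .$$
Division by $(z-0.4)^2$ shows that this is at least
$$(z-0.4)^2(0.11+0.41z-0.31z^2)+0.005>0. \qquad ∎$$

Lemma 6 also holds for $d=2,3$, with the constants of the row $d=4$. To see this, pad $a$ and $u$ with zeros in Lemmas 4 and 5, and note that $db-\mu\ge0.47$ and $d|t|\le4/\sqrt3$.

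### 2.3 Integration

Let $\chi=\min\{1,(R/\varepsilon-1)_+\}$. On $\{R>0\}$, (3) gives $\Delta R\ge-R^3$, and $\partial_\eta R$ is bounded by (4). Hence
$$\frac1\varepsilon\int_{\{\varepsilon<R<2\varepsilon\}}|\nabla R|^2=\int_S\nabla\chi\cdot\nabla R=-\int_S\chi\Delta R+\int_{\partial S}\chi\,\partial_\eta R\le C. \tag{7}$$

Use $f=\chi R^{p/2}$ in (2). By (5), the right side of (2) equals $\int_S\operatorname{div}(\chi^2Z)$. By (7), the terms containing $\nabla\chi$ are $O(\varepsilon^{p-1})$. Therefore (6) gives
$$\int_S\chi^2R^p\,\mathcal I\le C\varepsilon^{p-1}.$$
Letting $\varepsilon\to0$ and using Lemma 6, we find $A\equiv0$.

Each component of $S$ is thus half of a great sphere. The boundaries of two such components would intersect, since $d\ge2$. So there is only one component, and Theorem 3 follows. ∎

## 3. An ε-regularity theorem for Hölder data

### 3.1 Reduction

Fix $x_0\in\partial\Omega$. Flatten $\partial\Omega$ near $x_0$ by a $C^{1,\alpha}$ diffeomorphism whose differential at $x_0$ is the identity. The change of variables in [DM1, Lemma 2.18 and §6] preserves our hypotheses and conclusions. So we may assume that $\Omega$ is locally a half-space $H$, with outer normal $\nu_H$.

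As in [DM1, Lemma 6.1], choose a vector $T$ such that $T\cdot\nu_H=\sigma(x_0)$ and $\Phi(x_0,\nu)>T\cdot\nu$ for all unit $\nu$. One choice is $T=|\sigma(x_0)|\nabla\Phi(x_0,\pm\nu_H)/\Phi(x_0,\pm\nu_H)$, with the sign of $\sigma(x_0)$. In the setting of Theorem 2 we take $T=\sigma(x_0)\nu_H$.

With $\bar x$ the projection of $x$ on $\partial H$, put
$$\Psi_x(\nu)=\Phi(x,\nu)-\big(T+(\sigma(\bar x)-\sigma(x_0))\nu_H\big)\cdot\nu .$$
For $x$ near $x_0$, these integrands lie in a fixed class $\mathcal E(\lambda')$. Call $\nu$ a *Young normal* for $\Psi$ if $\nabla\Psi(\nu)\cdot\nu_H=0$. Young's law at $x\in\partial H$ says exactly that $\nu_E(x)$ is a Young normal for $\Psi_x$.

From now on all points are near $x_0$ and all radii are small. Comparison with $E\setminus B_r(x)$ gives $P(E;B_r(x))\le Cr^{n-1}$. Freezing coefficients and applying the divergence theorem to a constant field then gives
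$$\Psi_x(E;B_r(x)\cap H)\le\Psi_x(F;B_r(x)\cap H)+Cr^{n-1+\alpha} \tag{8}$$
whenever $F\subset H$ and $E\Delta F\Subset B_r(x)$. Here $\Psi(F;U)=\int_{U\cap\partial^*F}\Psi(\nu_F)$.

A *$\Lambda$-minimizer* of $\Psi\in\mathcal E(\lambda')$ is a set $G\subset H$ satisfying the same comparison inequality with error $\Lambda|G\Delta F|$. We use the following facts from [DM1].

* **(a)** For $\Lambda\le1$, the sets $G$ and $H\setminus G$ satisfy uniform lower volume density estimates at points of their respective boundaries (Lemma 2.8).
* **(b)** Sequences of $\Lambda_j$-minimizers with $\Lambda_j\to0$ subconverge to minimizers. If the limit is the intersection of $H$ with a transversal half-space, the interfaces are eventually local graphs, bounded in $C^{1,1/2}$ and convergent in $C^1$, up to $\partial H$ (Theorems 2.9 and 3.1, and the classical interior theorem).
* **(c)** Young normals are uniformly separated from $\pm\nu_H$. If $|\nabla\Psi(\nu)\cdot\nu_H|$ is small, there is a Young normal within distance $C|\nabla\Psi(\nu)\cdot\nu_H|$ of $\nu$ (Lemma 2.7 and its proof).

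We pass from (8) to $\Lambda$-minimizers by an Ekeland-type penalization. Let $E^{x,r}=(E-x)/r$, and rescale $H$ in the same way. Let $G^{x,r}$ minimize
$$\Psi_x(F;B_5\cap H)+r^{\alpha/2}|F\Delta E^{x,r}|$$
among sets $F\subset H$ that agree with $E^{x,r}$ outside $\overline B_4$. By the triangle inequality and (8),
$$G^{x,r}\text{ is an }r^{\alpha/2}\text{-minimizer in }B_4,\qquad |G^{x,r}\Delta E^{x,r}|\le Cr^{\alpha/2}. \tag{9}$$

It follows that, for $x\in M$,
$$|E\cap B_r(x)|\ge c(n,\lambda')r^n,\qquad |(H\setminus E)\cap B_r(x)|\ge c(n,\lambda')r^n. \tag{10}$$
Indeed, suppose $y\in H$ and $|E\cap B_r(y)|\le c_0r^n$ with $c_0$ small. By (9) and (a), $G^{y,r}\cap B_{1/2}$ is null. Hence
$$|E\cap B_{r/2}(y)|\le Cr^{n+\alpha/2}\le c_0(r/2)^n.$$
By iteration, $E$ has density zero at $y$. If $|E\cap B_{2r}(x)|\le c_0r^n$, this applies to every $y\in B_r(x)\cap H$, so $x\notin M$. The complement is treated in the same way.

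### 3.2 Decay of flatness

For $x\in M$ let
$$\phi(x,r)=\inf_W\ r^{-n}|(E\Delta W)\cap H\cap B_r(x)|,$$
where $W$ ranges over affine half-spaces. If $x\in\partial H$, the outer normal of $W$ must be a Young normal for $\Psi_x$. If $x\in H$, any normal is allowed, but we require $r\le\operatorname{dist}(x,\partial H)$.

**Lemma 7.** There is $\varrho\in(0,1)$ such that, if $\phi(x,r)\le\varepsilon_0(n,\lambda')$ and $r$ is small, then
$$\phi(x,\varrho r)\le\varrho^{2/3}\phi(x,r)+Cr^{\alpha/2}.$$

*Proof.* Suppose not. Since $\phi(x,\varrho r)\le\varrho^{-n}\phi(x,r)$, we find a sequence such that $\phi_j=\phi(x_j,r_j)\to0$, both errors in (9) are $o(\phi_j)$, and $\phi(x_j,\varrho r_j)>\varrho^{2/3}\phi_j$.

Consider boundary points; the interior case is the same without boundary conditions. By (10), the rescaled optimal half-spaces $W_j$ subconverge to a half-space whose boundary contains $0$. By (b) and (c), in a fixed neighbourhood of $0$ the interface of $G^{x_j,r_j}$ is the graph of a function $u_j$, in a direction tangent to $\partial H$. Likewise $\partial W_j$ is the graph of an affine function $l_j$. By (9), $\|u_j-l_j\|_{L^1}\le2\phi_j$.

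Subtract the weak Euler–Lagrange equations of $u_j$ and $l_j$. Then $w_j=(u_j-l_j)/\phi_j$ solves a uniformly elliptic equation $\operatorname{div}(\mathbf A_j\nabla w_j)=f_j$, with zero conormal data and $\|f_j\|_\infty\to0$. The matrices $\mathbf A_j$ are bounded in $C^{0,1/2}$ and converge to a constant matrix.

By Schauder estimates, $w_j$ subconverges in $C^1$ to a solution $w$ of a constant-coefficient conormal problem. In particular $|D^2w|\le C(n,\lambda')$ near $0$. The tangent plane to $u_j$ at $0$ has a Young normal, so it is admissible in the definition of $\phi$. It gives
$$\phi(x_j,\varrho r_j)\le(C\varrho+o(1))\phi_j.$$
This is a contradiction if $\varrho$ was fixed small enough. ∎

Call $(x,r)$ *$\varepsilon$-flat* if $\phi(x,r)+C_0r^{\alpha/2}\le\varepsilon$, where $C_0$ is a fixed large constant depending on the data.

**Lemma 8.** There is $\varepsilon_1(n,\lambda')>0$ with the following property. If $x_1\in M\cap\partial H$ and $(x_1,r)$ is $\varepsilon_1$-flat, then all points of $M\cap\partial H\cap B_{cr}(x_1)$ are regular, and this set has $\mathcal H^{n-2}$-measure at most $Cr^{n-2}$.

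*Proof.* Suppose $(x,r)$ is $\varepsilon$-flat with $\varepsilon$ small. Iterate Lemma 7, noting that $\alpha/2<2/3$. The optimal half-spaces converge geometrically to a half-space $W_x$, and $x\in\partial W_x$ by (10). Moreover
$$|(E\Delta W_x)\cap H\cap B_s(x)|\le C\varepsilon(s/r)^{\alpha/2}s^n\qquad(0<s\le r/2). \tag{11}$$
If $x\in\partial H$, the normal of $W_x$ is a Young normal for $\Psi_x$.

By interpolation, $|\nabla\Psi_x-\nabla\Psi_{x_1}|\le C|x-x_1|^{\alpha/2}$. So, by (c), $(x,r/2)$ is $C\varepsilon_1$-flat for every $x\in M\cap\partial H\cap B_{r/2}(x_1)$. Thus (11) holds at all these points.

Now let $x\in M\cap H\cap B_{r/8}(x_1)$. Let $x'$ be a nearest point of $M\cap\partial H$, and put $\rho=|x-x'|$ and $\rho'=\operatorname{dist}(x,\partial H)$. We claim that $\rho\le C\rho'$.

By (10) and (11), $M\cap B_{4\rho}(x')$ lies within $o(1)\rho$ of $\partial W_{x'}$, where $o(1)\to0$ as $\varepsilon_1\to0$. The set $E$ is full on one side of this slab and empty on the other. Off $M$, the set $E$ is locally full or locally empty, up to $\partial H$. Hence every point of $\partial W_{x'}\cap\partial H\cap B_{2\rho}(x')$ is within $o(1)\rho$ of $M\cap\partial H$. By transversality, $\rho\le C\rho'+o(1)\rho$, which proves the claim.

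Consequently $(x,\rho')$ is $C\varepsilon_1(\rho'/r)^{\alpha/2}$-flat. This gives (11) at $x$ for $s\le\rho'$. Comparing $W_x$ with $W_{x'}$ gives it for $\rho'\le s\le r/4$.

Let $\nu(x)$ be the normal of $W_x$. Comparing (11) at two points $x,y\in M\cap B_{r/16}(x_1)$ yields
$$|\nu(x)-\nu(y)|+\frac{|(y-x)\cdot\nu(x)|}{|y-x|}\le C\varepsilon_1\Big(\frac{|x-y|}r\Big)^{\alpha/2}.$$
By Whitney's extension theorem, $M\cap B_{cr}(x_1)$ lies in a $C^{1,\alpha/2}$ graph transversal to $\partial H$. It fills the part of this graph in $\overline H$, since $E$ is full on one side and empty on the other. Young's law holds by the choice of $W_x$. ∎

## 4. Proofs of Theorems 1 and 2

The following is a quantitative form of Almgren's covering argument [W, Lemma 5.1].

**Proposition 9.** Let $\mathcal K\subset\mathcal E(\lambda')$ be compact and let $0\le s\le n-3$. Suppose that every minimizer in $(B_4,H)$ of every $\Psi\in\mathcal K$ has $\mathcal H^s$-null boundary singular set. Then there is $\delta=\delta(n,\lambda',\mathcal K,s)>0$ such that, if $\operatorname{dist}_{C^0}(\Psi_{x_0},\mathcal K)<\delta$, the following hold near $x_0$:

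* $\Sigma$ is empty if $s=0$, and $\dim_M\Sigma\le s-\delta$ if $s>0$;
* $M\cap\partial H$ has finite $\mathcal H^{n-2}$-measure.

*Proof.* We claim that, for some $\delta>0$, the following holds for all $x\in\partial H$ near $x_0$ and all small $r$. There are finitely many balls $B_{r_i}(y_i)$, centred in $\partial H\cap\overline B_r(x)$, with
$$\delta r\le r_i\le r/4,\qquad \sum_i r_i^{s-\delta}\le\tfrac12r^{s-\delta},$$
such that every point of $M\cap\partial H\cap B_r(x)$ outside them is $\varepsilon_1$-flat at some scale in $[\delta r,r]$. If $s=0$, no balls are needed.

Suppose the claim fails for $\delta=1/j$, at radii so small that all errors above tend to zero. By (9) and (b), the rescaled sets subconverge to a minimizer $G$ of some $\Psi\in\mathcal K$. Cover its compact boundary singular set in $\overline B_1$ by finitely many open balls, with radii $\rho_i\le\frac14$ and $\sum\rho_i^s\le\frac14$.

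For large $j$ these balls satisfy the size conditions. So there are non-flat points outside them, and these subconverge to a point $y$. By (10), $y$ lies on the free boundary of $G$. It lies outside the balls, so it is regular. Hence, at some fixed scale around $y$, the set $G$ is within $\varepsilon_1/2$ of a half-space with a Young normal. By $L^1$ convergence and (c), the approximating points are $\varepsilon_1$-flat at that scale. This contradiction proves the claim.

If $s=0$, Lemma 8 finishes the proof. Otherwise take $\delta<s$, and apply the claim again inside each ball. Stop along each branch when the radius first falls below a given $\rho$. By Lemma 8, the final balls cover $\Sigma\cap B_r(x_0)$. Their radii lie in $[\delta\rho,\rho)$, so there are at most $(r/\delta\rho)^{s-\delta}$ of them. This is the Minkowski bound.

Now iterate without stopping. In a ball of radius $\rho$, the part of $M\cap\partial H$ not covered by the next generation has $\mathcal H^{n-2}$-measure at most $C\rho^{n-2}$, by Lemma 8. The sum of $\rho^{n-2}$ over the $l$-th generation is at most $2^{-l}r^{n-2}$. These bounds are summable, and the set covered by every generation is $\mathcal H^{n-2}$-null. ∎

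**Proof of Theorem 1.** By [DM2, Theorem 1.5], boundary singular sets of minimizers of integrands in $\mathcal E(\lambda')$ are $\mathcal H^{n-3}$-null. Apply Proposition 9 with $\mathcal K=\mathcal E(\lambda')$ and $s=n-3$, and cover $\partial\Omega$ by finitely many of the resulting neighbourhoods.

The wetted region has a representative whose relative boundary lies in $M\cap\partial\Omega$. It therefore has finite perimeter, by Federer's criterion. ∎

**Proof of Theorem 2.** Let $(c_*,n_*)$ be $(\frac12,7)$ or $(0.21,8)$, and set
$$\mathcal K=\{\,|\nu|-\sigma_0\,\nu\cdot\nu_H:\ |\sigma_0|\le c_*\}.$$
Minimizers of these integrands are exactly the isotropic capillary minimizers in $H$ with constant coefficient $\sigma_0$.

For such minimizers we use Federer's dimension reduction ([CEL, §1]; [DM1, proof of Corollary 1.4]). It states the following. Suppose that, in every ambient dimension below $n_*$, all minimizing cones that are smooth away from the origin are flat. Then the boundary singular set is empty for $n<n_*$, and has Hausdorff dimension at most $n-n_*$ otherwise.

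Minimizing cones are stable. So the required flatness follows from Theorem 3, and from [T, DM1] in ambient dimension at most three.

Apply Proposition 9 at each point of the compact set $\{|\sigma|\le c_*\}$, with $s=0$ if $n<n_*$ and with $s\downarrow n-n_*$ otherwise. This gives the stated bounds. Proposition 9 only requires $\Psi_{x_0}$ to be close to $\mathcal K$, so the statement for nearly isotropic $\Phi$ follows as well. ∎
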